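\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title{Sharp K\"ahler systolic inequalities from extremal discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

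\begin{document}

\begin{abstract}
We give a short proof of Tsiamis's sharp inequalities for the $2$-systole and the spherical $2$-systole of a compact K\"ahler manifold with positive total scalar curvature, including the equality cases of projective space and the quadric. The required rational curve comes from one second variation inequality for extremal holomorphic discs, applied twice. The argument does not use the cone theorem, the uniruledness criterion for K\"ahler manifolds, or the theory of disc envelopes.
\end{abstract}

\maketitle

\section{Introduction}

Positive scalar curvature is expected to produce non-trivial surfaces of controlled area. For K\"ahler metrics the natural candidates are rational curves, and Tsiamis confirmed the expectation in sharp form~\cite[Theorem~1.1]{Tsi26}. We give a direct proof of that result.

\begin{theorem}[Tsiamis]\label{thm:main}
Let $(X,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n$ whose scalar curvature $R_\omega$ has average $\bar R(\omega)>0$. Then $\pi_2(X)\neq0$, and the following hold with $\sys$ standing for either $\sys_2(X,\omega)$ or $\sys_{\pi_2}(X,\omega)$.
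\begin{enumerate}[(i)]
\item We have
\begin{equation}\label{eqn:main}
\sys\cdot\bar R(\omega)\le 4\pi n(n+1)\qquad\text{and}\qquad \sys\cdot\inf_XR_\omega\le 4\pi n(n+1).
\end{equation}
The first bound is an equality exactly when $X\simeq\CP^n$. The second is an equality exactly when, in addition, $\omega$ is the Fubini--Study metric up to scaling and an automorphism.
\item If $X\not\simeq\CP^n$, then
\begin{equation}\label{eqn:main2}
\sys\cdot\bar R(\omega)\le 4\pi n^2\qquad\text{and}\qquad \sys\cdot\inf_XR_\omega\le 4\pi n^2.
\end{equation}
The last bound is an equality exactly when $X$ is the smooth quadric $Q^n\subset\CP^{n+1}$ and $\omega$ is the restriction $\omega_0$ of the Fubini--Study metric, up to scaling and an automorphism.
\end{enumerate}
\end{theorem}

Here the \textbf{$2$-systole} and the \textbf{spherical $2$-systole} measure the smallest homologically non-trivial cycles and the smallest homotopically non-trivial spheres; see Definition~\ref{def:sys}. Both the bounds and the rigidity will be deduced from the following statement.

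\begin{theorem}\label{thm:curve}
Let $(X,\omega)$ be as above, with $X\not\simeq\CP^n$. Then $X$ contains a rational curve $C$ with
\[
\frac{\bar R(\omega)}{4\pi n}\int_C\omega\;\le\; c_1(X)\cdot C\;\le\; n.
\]
\end{theorem}

Sharp $2$-systolic bounds were proved for Riemannian $3$-manifolds by Bray--Brendle--Neves~\cite{BBN10} and for K\"ahler surfaces by Sha~\cite{Sha26}. The proof of Theorem~\ref{thm:main} in~\cite{Tsi26} finds an extremal ray at the nef threshold of $[\omega]$. It depends on Ou's characterization of uniruled K\"ahler manifolds~\cite{Ou25}, the cone theorem of Hacon--P\u{a}un~\cite{HP24}, and Liu's bound on lengths~\cite{Liu26}. Sha--Wang~\cite{SW26} refined the inequality in terms of the rational dimension, also using Ou's theorem.

Holomorphic discs have recently given another route to such curves. Du--Guo--Xie~\cite{DGX26} constructed rational curves on Fano manifolds from the second variation of area along a boundary-unitary frame. The proof of Kobayashi's ampleness conjecture in~\cite{OAI26} uses the same variation at a disc maximizing a Nevanlinna characteristic with an area penalty. The work closest to ours is that of Li--Sun--Wang--Zhou~\cite{LSWZ26}, whose K\"ahler Miyaoka--Mori theorem contains the inequalities~\eqref{eqn:main}. They exclude bubbles by adding the Green energy of the area measure to their functional, pass to a limit in two parameters, and obtain the hypothesis of their criterion from a Poletsky--Rosay type envelope theorem.

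Our argument is shorter for three reasons. First, we argue by contradiction from a numerical hypothesis under which every bubble lowers the functional. Maximizers then exist with no Green energy term. Second, another application of the same second variation inequality replaces the envelope theorem. Third, the curve we find satisfies a lower bound on $c_1(X)\cdot C$, which leads to part~(ii) and to rigidity without nef thresholds or extremal rays. Unlike~\cite{LSWZ26}, we do not obtain a curve through a prescribed point; Theorem~\ref{thm:main} does not need one.

Several ingredients are borrowed. The use of maximizing discs, and the comparison with dilates that makes them regular at the boundary, follow~\cite{OAI26}. The trace formula for the Hessian of area is that of~\cite{DGX26,OAI26}. Forstneri\v{c}'s theorem provides the variations, as in~\cite{Zha26,LSWZ26}. The second term of our functional~\eqref{eqn:S} and our choice of boundary-orthonormal fields have counterparts in~\cite{LSWZ26}, and the degree argument that selects these fields is Hersch's~\cite{Her70}. We prove all of these steps below, apart from Forstneri\v{c}'s theorem.

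\section{Outline of the paper}

\subsection{Notation and conventions}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of complex dimension $n\ge1$.

\begin{definition}\label{def:sys}
The number $\sys_2(X,\omega)$ is the infimum of the areas of integral $2$-cycles that are non-zero in $H_2(X;\bZ)/\mathrm{tors}$. The number $\sys_{\pi_2}(X,\omega)$ is the infimum of the areas of maps $S^2\to X$ that are not null-homotopic.
\end{definition}

We write $\alpha=[\omega]$, $c_1=c_1(X)$, and $\rho=\frac1{2\pi}\mathrm{Ric}(\omega)\in c_1$. Then $\tr_\omega\rho=R_\omega/4\pi$, so that
\begin{equation}\label{eqn:s}
\bar R(\omega)=4\pi n\,s(\alpha),\qquad\text{where}\quad s(\alpha):=\frac{c_1\cdot\alpha^{n-1}}{\alpha^n}.
\end{equation}
For a real form $\beta=i\sum\beta_{j\bar k}\,dw^j\wedge d\bar w^k$, we put $\beta[v]=\sum\beta_{j\bar k}v^j\bar v^k$ and $|v|^2=\omega[v]$.

A \textbf{rational curve} is a non-constant holomorphic map $C:\CP^1\to X$. Its area is $\alpha\cdot C>0$, so it is a competitor for both systoles. Rational curves of bounded area represent only finitely many classes in $H_2(X;\bR)$, because these classes are lattice points in a bounded set.

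A \textbf{disc} is a holomorphic map $f:\bD\to X$ from the open unit disc with finite area $a(f)=\int_\bD f^*\omega$. Its \textbf{dilates} are the discs $f_r(z)=f(rz)$, $0\le r\le1$. For a closed real $(1,1)$-form $\beta$ we set
\[
A_\beta(f,r)=\int_{|z|<r}f^*\beta,\qquad T_\beta(f,r)=\int_0^rA_\beta(f,\sigma)\,\frac{d\sigma}{\sigma},\qquad 0\le r\le 1.
\]
Note that $|A_\beta(f,r)|\le K_\beta\,a(f_r)$ for a constant $K_\beta$. Let $\av{u}{r}$ denote the mean of $u$ over $\{|z|=r\}$. If $f^*\beta=\ddb u$, then Green's formula reads
\begin{equation}\label{eqn:green}
A_\beta(f,r)=\pi r\av{\partial_ru}{r},\qquad T_\beta(f,r)=\pi\bigl(\av{u}{r}-u(0)\bigr),\qquad 0<r<1.
\end{equation}

\subsection{Outline of the arguments}

Section~\ref{sec:analysis} recalls Gromov's compactness theorem and Forstneri\v{c}'s neighborhood theorem, and proves a matrix factorization. Section~\ref{sec:birational} contains a form of bend-and-break, and recalls the numerical characterizations of $\CP^n$ and $Q^n$. As in~\cite{Tsi26}, these characterizations are needed for part~(ii) and the equality cases, but not for the bounds~\eqref{eqn:main}.

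The main step is Section~\ref{sec:discs}. There we suppose that $c_1\cdot C<t\,\alpha\cdot C$ for all rational curves and some $0<t<s(\alpha)$, and we maximize a functional $S$ on discs, with a barrier on the area. The second variation first shows that $S$ is bounded. After $\rho$ is replaced by a cohomologous form of constant trace, it then gives a contradiction. Theorems~\ref{thm:curve} and~\ref{thm:main} follow in Section~\ref{sec:systoles}.

\section{Preliminaries from complex analysis}\label{sec:analysis}

We use the standard compactness theory of holomorphic curves~\cite{Gro85} in the following form; see~\cite[Lemma~4.3.1 and Chapters~4--5]{MS12} and~\cite{IS00}.

\begin{theorem}[Gromov]\label{thm:gromov}
\leavevmode
\begin{enumerate}[(i)]
\item There are $\hbar,K>0$ such that every disc $f$ with $a(f)<\hbar$ has $|f'(0)|^2\le K a(f)$.
\item Let $\Sigma$ be $\bD$ or $\CP^1$, and let $f^j:\Sigma\to X$ be holomorphic maps of uniformly bounded area. A subsequence converges in $C^\infty_{\mathrm{loc}}$, away from a finite set $Z$, to a holomorphic map $f:\Sigma\to X$. For each $p\in Z$ there is a non-empty finite sum $C_p$ of rational curves such that
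\[
\int_U (f^j)^*\beta\longrightarrow\int_Uf^*\beta+\sum_{p\in Z\cap U}\beta\cdot C_p
\]
for every closed $2$-form $\beta$ and every open set $U\Subset\Sigma$ with $\partial U\cap Z=\varnothing$.
\end{enumerate}
\end{theorem}

To vary a disc we use coordinates around its graph.

\begin{theorem}[Forstneri\v{c}]\label{thm:chart}
Let $f:\overline\bD\to X$ be continuous, and holomorphic on $\bD$. There are a contractible Stein domain $\Omega\subset\bC\times\bC^n$ and a holomorphic map $\Psi:\Omega\to X$ such that $(z,w)\mapsto(z,\Psi(z,w))$ is a biholomorphism onto a neighborhood of the graph of $f$.
\end{theorem}

This is~\cite[Theorem~1.2]{For07} for the projection $\bC\times X\to\bC$. That theorem gives a Stein domain with convex fibers in a vector bundle. After restriction to a disc slightly larger than $\overline\bD$, the bundle is trivial and the domain is contractible. On $\Omega$, every closed real $(1,1)$-form has a smooth potential.

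Let $\cA$ be the algebra of holomorphic functions on $\bD$ whose derivative lies in the Hardy space $H^2$. These functions are continuous on $\overline\bD$. Their boundary values are the elements of the Banach algebra $W^{1,2}(S^1)$ with no negative Fourier modes. If $u$ is a smooth function of $z$ and of finitely many elements of $\cA$, then $du(r\,\cdot)$ converges in $L^2(S^1)$ as $r\uparrow1$, by the chain rule. For such $u$, the identities~\eqref{eqn:green} therefore hold at $r=1$ too.

The next lemma is a version of the Wiener--Masani factorization~\cite{WM57}, cf.~\cite{BR03}. We include the classical Toeplitz operator proof, which gives the regularity we need.

\begin{lemma}\label{lem:frame}
Let $G\in W^{1,2}(S^1)$ take values in the positive definite Hermitian $n\times n$ matrices. Then there is $E\in\mathrm{GL}_n(\cA)$ with $E^*GE=I$ on $S^1$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto non-negative Fourier modes, and let $L_Gv=P(Gv)$ for $v\in\cA^n$. The operator $v\mapsto(1-P)(Gv)$ on $\cA^n$ has finite rank when $G$ is a trigonometric polynomial, so it is compact for every $G\in W^{1,2}$. Hence $L_{G^{-1}}$ inverts $L_G$ modulo compact operators. The path $(1-\tau)I+\tau G$ shows that the Fredholm operator $L_G$ has index zero. It is injective because $\av{v^*L_Gv}{1}=\av{v^*Gv}{1}$, and so it is invertible.

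Choose a matrix $B$ over $\cA$ with $P(GB)=I$. Neither $GB$ nor $B^*$ has positive modes, so the Hermitian matrix $N=B^*GB$ is constant. It is positive definite, since $Bc\not\equiv0$ for $0\neq c\in\bC^n$. Put $E=BN^{-1/2}$. Then $E^*GE=I$, and $E^{-1}=(GE)^*$ has no negative modes.
\end{proof}

\section{Preliminaries from birational geometry}\label{sec:birational}

We recall two classification results. Part (ii) below is from~\cite{CMSB02}, and part (iii) is from~\cite{DH17}. Part (i) is an elementary fact about ruled surfaces with a contracted section~\cite[II.4.21]{Kol96}. We call a rational curve \textbf{unsplit} if its class in $H_2(X;\bR)$ is not a sum of two or more classes of rational curves.

\begin{theorem}\label{thm:class}
Let $Y$ be a projective manifold of dimension $n\ge2$.
\begin{enumerate}[(i)]
\item If $Y$ is covered by homologous unsplit rational curves through one point, then $Y$ has Picard number one.
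\item If $Y$ is Fano and $c_1(Y)\cdot C\ge n+1$ for all rational curves $C$, then $Y\simeq\CP^n$.
\item If $Y$ is Fano and $c_1(Y)\cdot C\ge n$ for all rational curves $C$, then $Y\simeq\CP^n$ or $Y\simeq Q^n$.
\end{enumerate}
\end{theorem}

The following lemma is Mori's bend-and-break argument~\cite{Mor79}; compare~\cite{Liu26} in the K\"ahler setting. We give a proof by the maximum principle.

\begin{lemma}\label{lem:unsplit}
Let $n\ge2$. An unsplit rational curve $C$ on $X$ has $c_1\cdot C\le n+1$. If equality holds, then $X$ is projective and $b_2(X)=1$.
\end{lemma}

\begin{proof}
The holomorphic maps $g:\CP^1\to X$ homologous to $C$ form a complex space~\cite{Dou66}, which we take to be reduced. By the standard deformation estimate, each of its irreducible components has dimension at least $\chi(g^*TX)=c_1\cdot C+n$.

\step{1} Fix $x\neq y$, and let $W$ be an irreducible component of the subspace defined by $g(0)=x$ and $g(\infty)=y$. We claim that $\dim W\le1$.

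The group $\bC^*$ acts on $W$ by rescaling the source. Every orbit meets the set $W_0$ of maps having exactly half of their area in $\bD$, and this set is compact. Indeed, apply Theorem~\ref{thm:gromov} to a sequence in $W_0$ and suppose that $Z\neq\varnothing$. Since $C$ is unsplit, the limit map is constant and $Z$ is a single point carrying all of the area. This point lies on $S^1$ by the definition of $W_0$. The maps then converge at $0$ and at $\infty$, which gives $x=y$, a contradiction. By the maximum principle, every $\bC^*$-invariant holomorphic function on $W$ is therefore constant.

Choose coordinates centered at $x$ and at $y$. Let $\zeta$ be a Taylor coefficient of a coordinate of $g$ at $\infty$, of some order $l\ge1$, that is not identically zero on $W$. If $\xi$ is any Taylor coefficient of order $k$ at $0$, then $\xi^l\zeta^k$ is invariant, hence constant. So every such $\xi$ is locally constant on the non-empty hypersurface $\{\zeta=1\}\subset W$. A map is determined by its Taylor series at $0$, so this hypersurface has dimension zero. The claim follows.

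\step{2} Reparametrize $C$ so that $x:=C(0)\neq C(\infty)$. Let $V$ be an irreducible component through $C$ of the subspace defined by $g(0)=x$, so that $\dim V\ge c_1\cdot C$. By Step 1, the map $e:V\to X$, $e(g)=g(\infty)$, has fibers of dimension at most one over $X\setminus\{x\}$. Hence $c_1\cdot C\le\dim V\le n+1$.

If equality holds, then $e$ is a submersion at some smooth point of $V$. Pull back a holomorphic $2$-form $\gamma$ on $X$ by the evaluation map $\CP^1\times V_{\mathrm{reg}}\to X$. On $\CP^1$ holomorphic $1$-forms vanish and holomorphic functions are constant, so the result is pulled back from $V_{\mathrm{reg}}$. It is zero on $\{0\}\times V_{\mathrm{reg}}$, which is mapped to $x$. Thus $e^*\gamma=0$, and $\gamma=0$. We conclude that $h^{2,0}(X)=0$, so $X$ is projective by Kodaira's theorem.

Since $C$ is unsplit, the rational curves through $x$ homologous to $C$ form a proper algebraic family. Their union is a closed subvariety with non-empty interior, so it is $X$. By Theorem~\ref{thm:class}(i) the Picard number is one, and it equals $b_2(X)$ because $h^{2,0}(X)=0$.
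\end{proof}

\section{Rational curves from extremal discs}\label{sec:discs}

Fix $\eta>0$ and a closed real $(1,1)$-form $\theta$. For a disc $f$, define
\begin{equation}\label{eqn:S}
S(f)=T_\theta(f,1)-\eta\bigl(T_\omega(f,1)-T_\omega(f,\tfrac12)\bigr).
\end{equation}
For $M>0$, and on discs with $a(f)<M$, define
\[
J_M(f)=S(f)+\log\Bigl(1-\frac{a(f)}{M}\Bigr).
\]
The function $r\mapsto S(f_r)$ is continuous on $[0,1]$. Its derivative with respect to $\log r$ is $A_\theta(f,r)-\eta\bigl(a(f_r)-a(f_{r/2})\bigr)$. Hence
\begin{equation}\label{eqn:dilate}
S(f)-S(f_r)\le\int_r^1A_\theta(f,\sigma)\,\frac{d\sigma}{\sigma},\qquad 0<r<1.
\end{equation}

\begin{proposition}\label{prop:exist}
If $\theta\cdot C<0$ for every rational curve $C$, then $J_M$ attains a finite maximum.
\end{proposition}

\begin{proof}
Constant discs have $J_M=0$. Take discs $f^j$ with $J_M(f^j)\to\sup J_M\in[0,\infty]$. Replace each of them by a dilate on which $S$ is largest; this does not decrease $J_M$. By~\eqref{eqn:dilate}, we then have
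\begin{equation}\label{eqn:positive}
\int_r^1A_\theta(f^j,\sigma)\,\frac{d\sigma}{\sigma}\ge0\qquad\text{for all } 0<r<1.
\end{equation}
Pass to a subsequence as in Theorem~\ref{thm:gromov}, with limit $f$. By Fatou's lemma, $a(f_r)\le\liminf a(f^j_r)$ for all $r\le1$. The functions $A_\theta(f^j,\sigma)$ are uniformly bounded, and for all but finitely many $\sigma$ they converge to
\[
A_\infty(\sigma)=A_\theta(f,\sigma)+\sum_{p\in Z,\ |p|<\sigma}\theta\cdot C_p\;\le\;A_\theta(f,\sigma).
\]
So $A_\infty$ also satisfies~\eqref{eqn:positive}. If $0\in Z$, then $A_\infty(\sigma)\to\theta\cdot C_0<0$ as $\sigma\downarrow0$, which contradicts~\eqref{eqn:positive} for small $r$. Thus $0\notin Z$, and $A_\theta(f^j,\sigma)=O(\sigma^2)$ uniformly in $j$. Dominated convergence gives $\lim T_\theta(f^j,1)\le T_\theta(f,1)$. With Fatou's lemma for the second term of $S$, we get $\limsup S(f^j)\le S(f)<\infty$. Since $J_M(f^j)$ is bounded below, the areas $a(f^j)$ stay away from $M$. Therefore $a(f)<M$ and $J_M(f)\ge\lim J_M(f^j)$.
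\end{proof}

We next compare a maximizer with its dilates and with its holomorphic variations.

\begin{proposition}\label{prop:second}
Let $f$ maximize $J_M$, and put $D(f)=T_\rho(f,1)-T_\rho(f,\frac12)$. Then $f$ extends continuously to $\overline\bD$, and
\begin{gather}
S(f_r)\le S(f)\quad\text{for } 0<r<1,\qquad A_\theta(f,1)\ge0,\label{eqn:first}\\
\av{(\tr_\omega\theta)\circ f}{1}-n\eta+\frac{n\eta}{16}\,e^{2D(f)/n}\;\le\;\frac{4n-2A_\rho(f,1)}{M-a(f)}.\label{eqn:second}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1: dilates.} From $J_M(f_r)\le J_M(f)$ and~\eqref{eqn:dilate} we obtain
\[
0\le\frac{a(f)-a(f_r)}{M}\le\log\frac{M-a(f_r)}{M-a(f)}\le S(f)-S(f_r)\le\int_r^1A_\theta(f,\sigma)\,\frac{d\sigma}{\sigma}.
\]
Dividing by $1-r$ and letting $r\uparrow1$ gives $A_\theta(f,1)\ge0$, so~\eqref{eqn:first} holds. We also see that
\begin{equation}\label{eqn:tail}
a(f)-a(f_r)=O(1-r).
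\end{equation}
For $z$ near $S^1$, apply Theorem~\ref{thm:gromov}(i) on the disc of radius $1-|z|$ about $z$. By~\eqref{eqn:tail}, this gives $|f'(z)|=O((1-|z|)^{-1/2})$. The bound is integrable along radii, so $f$ extends continuously to $\overline\bD$.

Using Theorem~\ref{thm:chart}, write $f(z)=\Psi(z,F(z))$, $\Psi^*\omega=\ddb\psi$, and $\Psi^*\theta=\ddb\varphi$. The Euclidean norm of $F'$ is $O(1+|f'|)$, so its square has integral $O(1-r)$ over $\{r<|z|<1\}$. The circle means of this square are non-decreasing, hence bounded. Thus $F\in\cA^n$.

We identify $T_{f(z)}X$ with $\bC^n$ by means of $d_w\Psi$, and write $|v|^2=v^*G(z)v$. The matrix $G$ is a smooth function of $(z,F(z))$, so Lemma~\ref{lem:frame} applies. It gives a holomorphic frame $E=(e_1,\dots,e_n)$ of $f^*TX$ whose Gram matrix $H=E^*GE$ equals $I$ on $S^1$. Since $2\pi f^*\rho=-\ddb\log\det H$, formula~\eqref{eqn:green} yields
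\begin{equation}\label{eqn:det}
\av{\partial_r\log\det H}{1}=-2A_\rho(f,1),\qquad\av{\log\det H}{1/2}=2D(f).
\end{equation}

\smallskip\noindent\textbf{Step 2: holomorphic variations.} Let $v\in\cA^n$ with $v(0)=0$. For small $\tau\in\bC$ consider the discs $f^\tau=\Psi(z,F+\tau v)$, and put $\psi_\tau=\psi(z,F+\tau v)$ and $\varphi_\tau=\varphi(z,F+\tau v)$. By~\eqref{eqn:green},
\[
a(f^\tau)=\pi\av{\partial_r\psi_\tau}{1},\qquad
S(f^\tau)=\pi\bigl(\av{\varphi_\tau}{1}-\varphi_0(0)-\eta\av{\psi_\tau}{1}+\eta\av{\psi_\tau}{1/2}\bigr).
\]
Both are smooth in $\tau$ and may be differentiated under the means, because $F',v'\in L^2(S^1)$. At $\tau=0$ we have $\partial_\tau\partial_{\bar\tau}\psi_\tau=|v|^2$ and $\partial_\tau\partial_{\bar\tau}\varphi_\tau=\theta[v]$. Let $\ell(v)=\partial_\tau a(f^\tau)|_{\tau=0}$. If $\ell(v)=0$, then the inequality $\partial_\tau\partial_{\bar\tau}J_M(f^\tau)|_{\tau=0}\le0$ becomes
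\begin{equation}\label{eqn:levi}
\av{\theta[v]-\eta|v|^2}{1}+\eta\av{|v|^2}{1/2}\le\frac{\av{\partial_r|v|^2}{1}}{M-a(f)}.
\end{equation}

\smallskip\noindent\textbf{Step 3: balancing.} Angular derivatives have mean zero, so $\av{\partial_ru}{1}=2\av{\bar z\,\partial_{\bar z}u}{1}$. As $v$ is holomorphic, it follows that
\[
\ell(v)=2\pi\sum_k\av{\kappa_kv^k}{1},\qquad\text{where}\quad\kappa_k=\bar z\,\partial_{\bar z}\bigl(\psi_{w^k}(z,F(z))\bigr)\in L^2(S^1).
\]
For $\zeta\in\overline\bD$, let $b_\zeta(z)=z(\zeta-z)/(1-\bar\zeta z)$; this is $\zeta z$ when $|\zeta|=1$. By dominated convergence, $\zeta\mapsto\ell(b_\zeta e_j)$ is continuous on $\overline\bD$. On $S^1$ it equals $\zeta\,\ell(ze_j)$, so it either vanishes there or has winding number one. In both cases it has a zero $\zeta_j\in\overline\bD$. The function $b_j=b_{\zeta_j}$ is a Blaschke product of degree at most two with $b_j(0)=0$. Consequently,
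\begin{equation}\label{eqn:blaschke}
\av{\partial_r|b_j|^2}{1}=2\deg b_j\le4,\qquad\av{\log|b_j|^2}{1/2}\ge-\log16.
\end{equation}

\smallskip\noindent\textbf{Step 4: the trace.} We sum~\eqref{eqn:levi} over the fields $v_j=b_je_j$. They are orthonormal on $S^1$, so the first terms add up to $\av{(\tr_\omega\theta)\circ f}{1}-n\eta$. Since $H=I$ on $S^1$, we have $\partial_r\tr H=\partial_r\log\det H$ there. By~\eqref{eqn:det} and~\eqref{eqn:blaschke},
\[
\sum_j\av{\partial_r|v_j|^2}{1}=\sum_j\av{\partial_r|b_j|^2}{1}+\av{\partial_r\log\det H}{1}\le4n-2A_\rho(f,1).
\]
Finally, Jensen's inequality and Hadamard's inequality $\prod_j|e_j|^2\ge\det H$ give
\[
\sum_j\av{|v_j|^2}{1/2}\ge n\exp\Bigl(\frac1n\sum_j\av{\log|v_j|^2}{1/2}\Bigr)\ge\frac n{16}\,e^{2D(f)/n}.
\]
This proves~\eqref{eqn:second}.
\end{proof}

We now use~\eqref{eqn:second} twice: first through its exponential term, then through its trace term.

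\begin{theorem}\label{thm:existence}
For every $t$ with $0<t<s(\alpha)$, there is a rational curve $C$ with $c_1\cdot C\ge t\,\alpha\cdot C$.
\end{theorem}

\begin{proof}
Suppose not. Then Proposition~\ref{prop:exist} applies to every $\theta$ in the class $c_1-t\alpha$. Write $s=s(\alpha)$ and fix $0<\eta<s-t$.

\step{1} We first take $\theta=\rho-t\omega$ and show that $S$ is bounded above on all discs. Let $M\ge2n/t$, and let $f$ maximize $J_M$. By~\eqref{eqn:first} we have $A_\rho(f,1)\ge t\,a(f)$, so the right side of~\eqref{eqn:second} is at most $2t$. Since $\tr_\omega\theta$ is bounded on $X$, it follows that $D(f)\le K_1$, with $K_1>0$ independent of $M$. Now~\eqref{eqn:first} and~\eqref{eqn:dilate} give
\[
0\le S(f)-S(f_{1/2})\le D(f)-t\int_{1/2}^1a(f_\sigma)\,\frac{d\sigma}{\sigma}\le K_1-(t\log2)\,a(f_{1/2}).
\]
Hence $a(f_{1/2})\le K_2:=K_1/(t\log2)$, and
\[
\max J_M\le S(f)\le S(f_{1/2})+K_1\le\max J_{2K_2}+\log2+K_1.
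\]
The right side is finite and independent of $M$. Since $J_M(g)\uparrow S(g)$ as $M\to\infty$ for each disc $g$, it also bounds $S$.

\step{2} The function $\tr_\omega\rho$ has average $ns$, so there is a smooth real function $h$ with $\tr_\omega(\rho+\ddb h)=ns$. We now take $\theta=\rho+\ddb h-t\omega$. By~\eqref{eqn:green}, this changes $S$ by at most $2\pi\sup|h|$. So $m=\sup S$ is still finite, and $\max J_M\to m$ as $M\to\infty$. If $f$ maximizes $J_M$, then
\[
0\ge\log\Bigl(1-\frac{a(f)}M\Bigr)=\max J_M-S(f)\ge\max J_M-m.
\]
Therefore $a(f)/M\to0$ as $M\to\infty$. But $\tr_\omega\theta=n(s-t)$, so~\eqref{eqn:second} gives
\[
0<n(s-t-\eta)\le\frac{4n+2K_\rho\,a(f)}{M-a(f)}\longrightarrow0.
\]
This is a contradiction.
\end{proof}

\section{Systolic inequalities from rational curves}\label{sec:systoles}

In this section $s=s(\alpha)$, which is positive by~\eqref{eqn:s}.

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
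A compact Riemann surface with $s>0$ is $\CP^1$, so $n\ge2$. Let $0<t<s$. By Theorem~\ref{thm:existence}, there are rational curves with $(c_1-t\alpha)\cdot C\ge0$. Choose one of least area, $C_t$. It is unsplit, since in any splitting one of the summands would satisfy the same inequality and have smaller area. By Lemma~\ref{lem:unsplit}, $c_1\cdot C_t\le n+1$.

Suppose that $c_1\cdot C_t=n+1$. Then $b_2(X)=1$, so $c_1=s\alpha$ and $X$ is Fano. Every rational curve $C$ now satisfies $(c_1-t\alpha)\cdot C\ge0$. By the choice of $C_t$,
\[
c_1\cdot C=s\,\alpha\cdot C\ge s\,\alpha\cdot C_t=n+1.
\]
Theorem~\ref{thm:class}(ii) gives $X\simeq\CP^n$, contrary to assumption.

Hence $t\,\alpha\cdot C_t\le c_1\cdot C_t\le n$. The areas of the $C_t$ remain bounded as $t\uparrow s$, so one homology class occurs along a sequence $t\uparrow s$. A rational curve $C$ in that class has $s\,\alpha\cdot C\le c_1\cdot C\le n$.
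\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: the bounds.} On $\CP^n$, both $H_2$ and $\pi_2$ are generated by a line $L$. By Wirtinger's inequality, both systoles equal $\alpha\cdot L=(n+1)/s$ for every K\"ahler metric. So the first bound in~\eqref{eqn:main} is an equality. If $X\not\simeq\CP^n$, then Theorem~\ref{thm:curve} gives $\pi_2(X)\neq0$ and $\sys\le n/s$. This is the first bound in~\eqref{eqn:main2}, and it makes~\eqref{eqn:main} strict.

The bounds involving $\inf_XR_\omega$ follow from $\inf_XR_\omega\le\bar R(\omega)$. Each is an equality exactly when the corresponding averaged bound is an equality and $R_\omega$ is constant.

\smallskip\noindent\textbf{Step 2: the quadric.} Suppose that $X\not\simeq\CP^n$ and $\sys=n/s$. Then $n\ge2$, and every rational curve has $\alpha\cdot C\ge n/s$. We claim that the primitive class $\gamma=c_1-s\alpha$ is zero. Otherwise $\gamma^2\cdot\alpha^{n-2}<0$ by the Hodge--Riemann relations. For small $\ve>0$, the class $\alpha_\ve=\alpha-\ve\gamma$ is then K\"ahler, and
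\[
s(\alpha_\ve)=s-\ve(n-1)\frac{\gamma^2\cdot\alpha^{n-2}}{\alpha^n}+O(\ve^2)>s.
\]
Theorem~\ref{thm:curve}, applied to a metric in $\alpha_\ve$, gives a rational curve $C$ with $c_1\cdot C\le n$ and $\alpha_\ve\cdot C<n/s$. But $\gamma\cdot C\le n-s\,\alpha\cdot C\le0$, so $\alpha_\ve\cdot C\ge\alpha\cdot C\ge n/s$, a contradiction. Thus $c_1=s\alpha$. So $X$ is Fano, and $c_1\cdot C\ge n$ for every rational curve. By Theorem~\ref{thm:class}(iii), $X\simeq Q^n$.

\smallskip\noindent\textbf{Step 3: the metrics.} In both equality cases involving $\inf_XR_\omega$, we now know that $c_1=s\alpha$ and that $R_\omega$ is constant. Then $\rho-s\omega=\ddb u$ with $u$ harmonic, so $\omega$ is K\"ahler--Einstein. The Fubini--Study metric and $\omega_0$ are homogeneous, with classes proportional to $c_1$, so they are K\"ahler--Einstein too. By Bando--Mabuchi~\cite{BM87}, two K\"ahler--Einstein metrics on a Fano manifold agree up to scaling and an automorphism. This identifies $\omega$.

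Conversely, the Fubini--Study metric attains equality by Step 1. On $Q^n$, scale $\omega_0$ so that lines have area $1$; then $s=n$ and $R_{\omega_0}=4\pi n^2$. The quadric is simply connected, so $\pi_2=H_2$. For $n\ge3$ this group is generated by a line. For $n=2$ the metric is a product of two spheres of area $1$, and a cycle of bidegree $(p,q)$ has area at least $\max\{|p|,|q|\}$. In both cases the two systoles equal $1$, and equality holds in~\eqref{eqn:main2}.
\end{proof}

\end{document}
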